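\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\qedsymbol}{Q.E.D.}

\newcommand{\C}{\mathcal{C}}
\newcommand{\ZC}{\mathcal{Z}(\mathcal{C})}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TV}{\mathrm{TV}}

\title{A short proof of the Dehn surgery formula for
Turaev-Viro-Ocneanu invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kawahigashi, Sato and Wakui that
the Turaev-Viro-Ocneanu invariant of a closed oriented 3-manifold equals
the Reshetikhin-Turaev invariant of the tube system. The proof applies to
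the center of any spherical fusion category. We redraw a diagram of the
surgery link on a Heegaard surface so that Dehn surgery just exchanges one
curve for another, and we show that one orthogonality relation in an
annulus performs this exchange algebraically. We need neither a TQFT nor
an invariant of links in general 3-manifolds. In the Appendix, we match the
tube system with the center.
\end{abstract}

\section{Introduction}

A spherical fusion category $\C$, for instance the one generated by a finite
system $\Delta$ of sectors of a subfactor, gives two invariants of a closed
oriented 3-manifold. The first is the state sum of Turaev and Viro
\cite{TV}, as generalized by Ocneanu \cite{O} and by Barrett and Westbury
\cite{BW}. The second is the surgery invariant of Reshetikhin and Turaev
\cite{RT} for the center $\ZC$, which appears in subfactor theory as the
tube system ${\cal D}(\Delta)$. For modular $\C$, the two were compared by
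Turaev \cite{T}, Walker \cite{W} and Roberts \cite{Ro}. Kawahigashi, Sato
and Wakui \cite{KSW} proved that they are equal for finite systems, by
constructing a Verlinde basis in the state sum TQFT. The general case is due
to Turaev and Virelizier \cite{TVi}, and a second proof, by extended TQFT,
to Kirillov and Balsam \cite{KB,Ba}. Liu, Ming, Wang and Wu \cite{LMWW}
obtain the equality quickly once they have built a partition function for
3-manifolds with decorated separating surfaces, and a tube category from it.

The work closest to ours uses Heegaard diagrams. For Hopf algebras, Chang
and Cui \cite{CC} and Reina \cite{Re} compare the two sides on a matched pair
of a Heegaard diagram and a surgery link. Bridges and Cui \cite{BC}, and for
categories Bridges, Cui and Geer \cite{BCG}, extend the Heegaard invariant to
pairs $(M,L)$ of a 3-manifold and a link. They identify the extension with
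the surgery invariant when $M=S^3$, and compare it with the invariant of the
surgered manifold through a Heegaard diagram of the latter. The plan of
drawing the surgery link on a Heegaard surface and then passing to such a
diagram is found in these two papers. The result of \cite{BCG} also covers
non-semisimple categories, which we do not treat.

Each of the above proofs for general categories first extends the invariant
to a larger class of objects, and has to show that the extension is well
defined. Our point is that this step can be left out. We recall how to
compute the state sum from a Heegaard diagram (Proposition \ref{handle}), and
prove an identity in an annulus in the manner of Schur's orthogonality
relations (Proposition \ref{annulus}). We then turn a diagram of a framed
link $L$ into one particular Heegaard diagram of $S^3$. It evaluates to the
link invariant crossing by crossing, and each component of $L$ meets only one
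of its meridians, once (Lemma \ref{bridge}). Surgery replaces that meridian
by the component, and so does the annulus identity. This gives the Dehn
surgery formula (Theorem \ref{surgery}) and the equality of the two
invariants (Theorem \ref{main}). Kirby's theorem and the modularity of the
center play no role, and the dimension and the Gauss sums of the center come
out of the formula.

The tools are not new. Proposition \ref{handle} goes back to Roberts
\cite{Ro}; see also \cite{CGPT,LMWW}. The averaging map and the induced
objects of Section 3 are standard \cite{Mu,KB}. The annulus identity is an
orthogonality relation for the tube algebra (compare \cite{I,Mu}), and is a
relative of Lickorish's encircling lemma \cite{Li}. We prove all of these
below. Apart from the basic theory of spherical categories and their centers,
the only theorem quoted in the proof of Theorem \ref{surgery} is Cerf's
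theorem on handle moves.

\section{Turaev-Viro-Ocneanu invariants and Heegaard diagrams (Review)}

Throughout this paper, $\C$ is a spherical fusion category over $\mathbb{C}$,
and $\Irr$ is a set of representatives of its simple objects, containing the
unit $\one$. We write $d_X$ for the dimension of $X$, and put
$\lambda=\sum_{i\in\Irr}d_i^2$. The numbers $d_i$ and $\lambda$ are non-zero
\cite{ENO}. We denote by $M$ a closed connected oriented 3-manifold.

\medskip\noindent
{\bf Convention of orientations}. A picture on the boundary of a ball or a
handlebody is always viewed from the outside.

\subsection{Nets}

A {\it net} on an oriented surface is an embedded graph, possibly with circle
components, whose oriented edges are colored by objects of $\C$ and whose
vertices are colored by morphisms. The graphical calculus evaluates a net in
a disk to a morphism, and a net on $S^2$ to a number. For linear combinations
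of nets, we write $\Gamma\equiv\Gamma'$ if they are related by isotopies and
by replacing the part inside a disk with another of the same value. (See
\cite{K} for details.)

Let $X$ be an object and $i\in\Irr$. Bases $f_a\colon X\to i$ and
$g_a\colon i\to X$ are called {\it dual} if $\tr(f_ag_b)=\delta_{ab}$. The
tensor $\sum_a f_a\otimes g_a$ is independent of the bases and natural in
$X$, and we have
\begin{equation}\label{fusion}
 \id_X=\sum_{i\in\Irr}d_i\sum_a g_af_a .
\end{equation}

For a system $\beta$ of disjoint circles, $\beta^\omega$ denotes the sum of
its colorings in which each circle receives a color $i\in\Irr$ with weight
$d_i$. Orientations do not matter here, since $d_{i^*}=d_i$. An
$\omega$-colored circle bounding an empty disk equals $\lambda$. We use two
operations on nets.

\medskip\noindent
\underline{Sliding}. A strand adjacent to an $\omega$-colored circle may be
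replaced by its band sum with a parallel copy of the circle. Indeed, fuse the
strand with the circle by (\ref{fusion}), carry one of the two new vertices
around the circle, and use (\ref{fusion}) backwards. This is possible because
the two arcs of the circle have colors $i,j$ with the symmetric weight
$d_id_j$.

\medskip\noindent
\underline{Cutting}. Let $\alpha$ be a simple closed curve transverse to a
net, and $X$ the tensor product of the colors crossing it. Cut the surface
along $\alpha$ and cap it off with two disks. Let the strands end in these
disks at dual basis vectors $f_a\colon X\to\one$ and $g_a\colon\one\to X$,
and sum over $a$. By sphericity, the starting point on $\alpha$ is
irrelevant. By naturality, vertices, cups and caps can pass through $\alpha$.
Hence cutting respects $\equiv$. Cutting a net on $S^2$ into nets on two
spheres does not change its value, because only the term $i=\one$ of
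(\ref{fusion}) acts non-trivially on $\Hom(\one,X)$.

\medskip
Let $H$ be a union of 3-dimensional 0-handles and 1-handles, and $\Gamma$ a
net on $\partial H$. We cut $\Gamma$ along the belt circles of all the
1-handles, and multiply the values of the resulting nets on the boundaries of
the 0-handles. The number so obtained is denoted by $\langle\Gamma\rangle_H$.
It depends only on the class of $\Gamma$ modulo $\equiv$.

\subsection{The state sum}

Take a triangulation of $M$ with $v$ vertices, and color its edges by $\Irr$.
The boundary of each tetrahedron carries the dual tetrahedral net. Its
vertices are colored by basis vectors, with dual vectors on the two sides of
each triangle. The state sum \cite{BW} is
\[
 \TV_\C(M)=\lambda^{-v}\sum_{\rm colorings}\ \prod_{{\rm edges}\ e}d_e\
 \sum_{\rm bases}\ \prod_{\rm tetrahedra}(\text{value of the net}).
\]
For a finite system $\Delta$, this is the Turaev-Viro-Ocneanu invariant
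$Z_\Delta(M)$ of \cite[Section 3.2]{KSW}. There the four faces of a
tetrahedron carry isometries with simple sources $x,z,y,z$, and the
$6j$-symbol $w$ is a scalar endomorphism of $z$. The net has the value $d_zw$,
and normalizing the isometries by the trace divides it by
$(d_xd_y)^{1/2}d_z$. This leaves the weight $(d_xd_y)^{-1/2}w$ used there.

\begin{prop}\label{handle}
Take a handle decomposition of $M$ ordered by index. Let $H$ be the union of
the 0- and 1-handles, $\beta\subset\partial H$ the attaching circles of the
2-handles, and $h$ the number of 3-handles. Then
\[
 \TV_\C(M)=\lambda^{-h}\langle\beta^\omega\rangle_H .
\]
\end{prop}

\begin{proof}
In the decomposition dual to a triangulation, the 0-, 1-, 2- and 3-handles
correspond to tetrahedra, triangles, edges and vertices, and the formula is
the definition. By Cerf's theorem \cite[Theorem 4.2.12]{GS}, any two ordered
handle decompositions are related by isotopies of attaching maps, handle
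slides, and creation or removal of cancelling pairs. We check that these
moves preserve the right-hand side. This is clear for isotopies and for
slides of 3-handles, and a slide of 2-handles is the sliding above.

The cocores of the 1-handles cut $H$ into balls. Adding one more disjoint
disk to this system does not change $\langle\ \cdot\ \rangle_H$, since it
only cuts a net on a sphere. This covers the creation of a 0-handle and a
1-handle. It also covers a slide of 1-handles, which replaces one cocore by a
disk disjoint from the old system: the union of the old and the new systems
arises from either by adding one disk.

A new pair of a 1-handle and a 2-handle gives a belt circle crossed only by
the new circle, once. Only the color $\one$ survives the cut, with weight
$1$. A new pair of a 2-handle and a 3-handle adds a circle bounding an empty
disk, which gives a factor $\lambda$, and increases $h$ by one.
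\end{proof}

\section{An orthogonality relation for the center}

\subsection{Central strands}

An object of the center $\ZC$ is an object $Z$ of $\C$ with natural
isomorphisms $e_Z(X)\colon X\otimes Z\to Z\otimes X$ satisfying
\[
 e_Z(X'\otimes X)=(e_Z(X')\otimes 1)(1\otimes e_Z(X)).
\]
Its morphisms are the morphisms of $\C$ commuting with the $e$'s. We call
these objects and morphisms {\it central}. The center is a ribbon fusion
category, with the duality and the trace of $\C$ and with the braiding
$c_{W,Z}=e_Z(W)$ \cite{Mu}.

We draw the vertex $e_Z(X)$ of a net as a crossing in which $X$ passes
{\it over} the central strand $Z$. The definitions then amount to two rules.
\begin{enumerate}
\item[(a)] Any part of a net can be moved over a central strand.
\item[(b)] A strand can be moved over a vertex colored by a central morphism.
\end{enumerate}
By (a), sliding remains valid when central strands pass under the circle.

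A diagram of a framed link $L=L_1\cup\dots\cup L_m$, with the blackboard
framing and with central colors $Z_1,\dots,Z_m$, is a net on $S^2$. Its value
is the Reshetikhin-Turaev link invariant $F(L;Z_1,\dots,Z_m)$. We write
$L^\Omega$ for the sum of the colorings in which each component receives a
simple central object $Z$ with weight $d_Z$, and $F(L^\Omega)$ for the
corresponding sum of link invariants.

Let $Z,W$ be central objects and $f\colon Z\to W$ a morphism of $\C$.
Surround the vertex $f$ by an $\omega$-colored circle passing over the
strands $Z$ and $W$, and divide by $\lambda$. We call the resulting morphism
$E(f)\colon Z\to W$.

\begin{lem}\label{average}
The morphism $E(f)$ is central, and $E(rfs)=rE(f)s$ for central $r$ and $s$.
If $W=Z$, then $\tr\,E(f)=\tr f$.
\end{lem}

\begin{proof}
A strand lying across $Z$ before the circle becomes, after sliding, a strand
lying across $W$ after the circle. So $E(f)$ is central. The second claim is
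rule (b). For the third, close up the strand on $S^2$. The circle now bounds
a second disk, which contains only an arc of $Z$. By (a), it shrinks to an
empty circle, whose value is $\lambda$.
\end{proof}

\subsection{The identity in an annulus}

The next lemma provides the analogue of the regular representation.

\begin{lem}\label{regular}
For every object $Y$ of $\C$, there are a central object $R=R(Y)$ and
morphisms $\iota\colon Y\to R$ and $\pi\colon R\to Y$ of $\C$ such that
\begin{equation}\label{delta}
 (\pi\otimes 1)\,e_R(k)\,(1\otimes\iota)=\delta_{k,\one}\,\id_Y
 \qquad(k\in\Irr).
\end{equation}
For every central object $Z$ and every $f\in\Hom_\C(Z,Y)$, we have
\begin{equation}\label{split}
 \pi E(\iota f)=\lambda^{-1}f .
\end{equation}
\end{lem}

\begin{proof}
Put $R=\bigoplus_{i\in\Irr}i\otimes Y\otimes i^*$, and let $\iota$ and $\pi$
be the inclusion and the projection of the summand $i=\one$. We define the
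component of $e_R(X)$ from $X\otimes i\otimes Y\otimes i^*$ to
$l\otimes Y\otimes l^*\otimes X$ to be
\begin{equation}\label{half}
 d_l\sum_a f_a\otimes 1_Y\otimes\widehat g_a .
\end{equation}
Here $f_a\colon X\otimes i\to l$ and $g_a\colon l\to X\otimes i$ are dual
bases, and $\widehat g_a\colon i^*\to l^*\otimes X$ is obtained from $g_a$ by
bending the legs $i$ and $l$. This is natural in $X$, and $e_R(\one)=\id$. If
$f'_b,g'_b$ are dual bases for $X'\otimes l$ and $n\in\Irr$, then
$f'_b(1\otimes f_a)$ and $d_l(1\otimes g_a)g'_b$, indexed by $l,a,b$, are dual
bases for $X'\otimes X\otimes i$ and $n$. Hence $e_R$ is multiplicative in
$X$, and then it is invertible by duality. Taking $i=l=\one$ in (\ref{half})
gives (\ref{delta}).

In the picture of $\pi E(\iota f)$, the circle crosses $R$ between $\iota$
and $\pi$. By (\ref{delta}), only its color $\one$ contributes. This gives
(\ref{split}).
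\end{proof}

\begin{prop}\label{annulus}
Let $K$ be the core of an annulus. Suppose that one strand, colored by
$k\in\Irr$, runs across the annulus and passes over $K$ once. Then
\[
\begin{tikzpicture}[baseline=-3pt,scale=.9]
 \draw[gray] (0,0) circle (1.3);
 \draw[gray] (0,0) circle (.3);
 \draw[double] (0,0) circle (.72);
 \draw[white,line width=6pt] (0,.45)--(0,1.1);
 \draw[thick] (0,.3)--(0,1.3) node[above]{$k$};
 \node at (0,-1.02) {\scriptsize $K^\Omega$};
\end{tikzpicture}
\quad\equiv\quad\lambda\,\delta_{k,\one}\quad
\begin{tikzpicture}[baseline=-3pt,scale=.9]
 \draw[gray] (0,0) circle (1.3);
 \draw[gray] (0,0) circle (.3);
 \draw[thick,dashed] (0,0) circle (.72);
 \node at (0,-1.02) {\scriptsize $K^\omega$};
\end{tikzpicture}\ .
\]
\end{prop}

\begin{proof}
When $K$ is colored by $Z$, insert (\ref{fusion}) into it, with dual bases
$f_a\colon Z\to j$ and $g_a\colon j\to Z$. Move these two vertices along $K$
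to the two sides of the crossing. The left-hand side becomes a sum over
$j\in\Irr$, with weight $d_j$, of nets in which $K$ is colored by $j$ and the
crossing is replaced by the vertex
\[
 T_j=\sum_Z d_Z\sum_a(f_a\otimes 1)\,e_Z(k)\,(1\otimes g_a).
\]
So it is enough to show that $T_j=\lambda\,\delta_{k,\one}\,\id_j$.

Take $R,\iota,\pi$ for $Y=j$. Decompose $R$ into simple central objects, and
write $\id_R=\sum_Z\sum_b s_br_b$ with central morphisms $s_b\colon Z\to R$
and $r_b\colon R\to Z$. Since $e_Z(k)$ commutes with central morphisms,
(\ref{delta}) gives
\[
 \delta_{k,\one}\,\id_j
 =\sum_Z\sum_b(\pi s_b\otimes 1)\,e_Z(k)\,(1\otimes r_b\iota).
\]
It remains to prove that, for each simple $Z$,
\begin{equation}\label{schur}
 \sum_b \pi s_b\otimes r_b\iota=\frac{d_Z}{\lambda}\sum_a f_a\otimes g_a
 \quad\text{in }\Hom_\C(Z,j)\otimes\Hom_\C(j,Z).
\end{equation}
We pair the second factor with an arbitrary $f\colon Z\to j$ by the trace.
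The right-hand side gives $d_Z\lambda^{-1}f$. By Lemma \ref{average}, the
morphism $r_bE(\iota f)$ is a scalar, and the left-hand side gives
\[
 \sum_b\pi s_b\,\tr(r_b\iota f)
 =\sum_b\pi s_b\,\tr\bigl(r_bE(\iota f)\bigr)
 =d_Z\sum_b\pi s_br_bE(\iota f)
 =d_Z\,\pi E(\iota f).
\]
The last step holds because the central morphism $E(\iota f)$ lands in the
$Z$-isotypic part of $R$. By (\ref{split}), the two results agree. This
proves (\ref{schur}).
\end{proof}

\begin{rem}\label{finite}
{\rm The two lemmas also show why $\ZC$ is a fusion category. If $r$ is a left
inverse in $\C$ of a central monomorphism, then $E(r)$ is a central left
inverse, so $\ZC$ is semisimple. By (\ref{split}), every simple central
object embeds in $R(\bigoplus_{i\in\Irr}i)$, so there are only finitely many.}
\end{rem}

\section{Dehn surgery formula}

\subsection{From a link diagram to a Heegaard diagram}

By a {\it meridian system} of a handlebody, we mean the boundaries of
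disjoint disks which cut it into one ball.

\begin{lem}\label{bridge}
Let $L=L_1\cup\dots\cup L_m$ be a framed link in $S^3$. There are a Heegaard
splitting $S^3=H\cup H'$ such that $L$ lies on $\partial H$ with the framing
given by this surface, and a meridian system
$\mu\cup\gamma$ of $H'$, where $\mu=\mu_1\cup\dots\cup\mu_m$, with the
following properties.
\begin{enumerate}
\item[(i)] The curve $\mu_p$ meets $L$ in one transverse point, which is on
$L_p$. The curves of $\gamma$ do not meet $L$.
\item[(ii)] $F(L^\Omega)=\langle L^\Omega\cup\mu^\omega\cup\gamma^\omega
\rangle_H$, where $\mu$ passes over $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Draw $L$ with the blackboard framing on the boundary of a ball $B\subset S^3$.
Adding pairs of opposite curls if necessary, we may assume that every
component contains an underpass. At each crossing $c$, attach to $B$ a small
1-handle in the shape of an arch spanning the underpass, and lay the overpass
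along the top of the arch. Let $H$ be the union of $B$ and the arches. Then
$L$ is embedded in $\partial H$, and has the surface framing.

Let $\beta_c$ be the boundary of the opening of the arch at $c$. It runs along
the underside of the arch and returns along $\partial B$, where it crosses
the underpass. This is its only point on $L$. Filling in all the openings
turns $H$ into a ball, so the $\beta_c$ form a meridian system $\beta$ of the
complementary handlebody $H'$.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}
 \draw[double] (0,-1)--(0,1);
 \draw[double] (-2.2,0)--(-1.4,0);
 \draw[double] (1.4,0)--(2.2,0);
 \draw[white,line width=6pt] (-.5,0)--(.5,0);
 \draw[thick,dashed] (-.7,0)--(.7,0);
 \draw (-1.05,0) circle (.35);
 \draw (1.05,0) circle (.35);
 \node at (-1.05,0) {$f_a$};
 \node at (1.05,0) {$g_a$};
 \node at (-1.85,.3) {$Z$};
 \node at (1.85,.3) {$Z$};
 \node at (.38,.3) {$i$};
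 \node at (-3.4,-.1) {$\displaystyle\sum_{i,a}d_i$};
 \node at (3,0) {$=$};
 \draw[double] (5,-1)--(5,1);
 \draw[white,line width=7pt] (4.5,0)--(5.5,0);
 \draw[double] (3.8,0)--(6.2,0);
 \node at (5.85,.3) {$Z$};
\end{tikzpicture}
\caption{A crossing after its arch has been cut}\label{arch}
\end{center}
\end{figure}

We compute $\langle L^\Omega\cup\beta^\omega\rangle_H$. Two strands run
along the arch at $c$, namely the overpass, colored by $Z$, and $\beta_c$,
colored by $i$. Cutting the arch leaves dual basis vectors $f_a\colon Z\to i$
and $g_a\colon i\to Z$ at its two feet. They are joined by the rest of
$\beta_c$, as in Figure \ref{arch}. Move $g_a$ over the underpass by rule (a).
Then the sum over $i$ and $a$ is $\id_Z$ by (\ref{fusion}), and the original
crossing reappears. Doing this at every crossing, we get
\[
 \langle L^\Omega\cup\beta^\omega\rangle_H=F(L^\Omega).
\]

Let $b_1,\dots,b_n$ be the curves of $\beta$ which meet $L_p$, in their order
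along $L_p$. For $t=1,\dots,n-1$ in turn, slide $b_t$ over $b_{t+1}$. As the
band, use a thin neighborhood of the arc of $L_p$ from $b_t$ to $b_{t+1}$.
The only points of $b_t$ and of the parallel copy of $b_{t+1}$ on $L$ are the
two ends of the band, and the band sum removes them. So the new curve is
disjoint from $L$. We do this for all $p$, call the remaining curve $b_n$
$\mu_p$, and let $\gamma$ consist of the new curves. Slides take a meridian
system to a meridian system, and do not change the value of the net. Hence
(i) and (ii) hold.
\end{proof}

\begin{thm}\label{surgery}
If $M$ is obtained from $S^3$ by Dehn surgery along a framed link $L$ with
$m$ components, then
\[
 \TV_\C(M)=\lambda^{-m-1}F(L^\Omega).
\]
\end{thm}

\begin{proof}
We use the diagram of Lemma \ref{bridge}. Two parallel copies of the disk
bounded by $\mu_p$, joined by a band along $L_p$, form a disk. It cuts off
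from $H'$ a solid torus $V_p$ with meridian $\mu_p$ and longitude $L_p$. By
(i), the $V_p$ are disjoint from each other and from the disks bounded by
$\gamma$. Pushing $L$ into $H'$ takes $L_p$ to the core of $V_p$, framed by
this longitude. So the surgery replaces $V_p$ by a solid torus with meridian
$L_p$. Thus $M$ is obtained from $H$ by attaching 2-handles along
$L\cup\gamma$ and one 3-handle, and Proposition \ref{handle} gives
\[
 \TV_\C(M)=\lambda^{-1}\langle L^\omega\cup\gamma^\omega\rangle_H .
\]
On the other hand, a thin annulus around $L_p$ is crossed only by $\mu_p$,
once. By Proposition \ref{annulus}, only the color $\one$ of $\mu_p$
contributes, and $L_p^\Omega$ turns into $\lambda L_p^\omega$. Therefore
\[
 F(L^\Omega)=\langle L^\Omega\cup\mu^\omega\cup\gamma^\omega\rangle_H
 =\lambda^m\langle L^\omega\cup\gamma^\omega\rangle_H
 =\lambda^{m+1}\,\TV_\C(M). \qedhere
\]
\end{proof}

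\subsection{Comparison with the Reshetikhin-Turaev invariant}

Let $U_n$ be the unknot with framing $n$. The Reshetikhin-Turaev invariant
for $\ZC$ is defined \cite{T} by
\[
 \tau_{\ZC}(M)=F(U_{-1}^\Omega)^{\sigma(L)}\,D^{-\sigma(L)-m-1}\,F(L^\Omega),
\]
where $\sigma(L)$ is the signature of the linking matrix and $D$ is a square
root of $\sum_Zd_Z^2=F(U_0^\Omega)$.

Proposition \ref{handle} gives $\TV_\C(S^3)=\lambda^{-1}$, by taking a ball
for $H$. It gives $\TV_\C(S^2\times S^1)=1$, by taking a solid torus for $H$
and its meridian for $\beta$. Surgery on $U_{\pm1}$ yields $S^3$, and surgery
on $U_0$ yields $S^2\times S^1$. So Theorem \ref{surgery} shows that
\[
 F(U_{\pm1}^\Omega)=\lambda,\qquad F(U_0^\Omega)=\lambda^2 .
\]
As usual we take $D=\lambda$, which is the positive root when $\C$ is unitary.
The signature cancels, and $\tau_{\ZC}(M)=\lambda^{-m-1}F(L^\Omega)$.

For a finite system $\Delta$, the tube system and the center are equivalent
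as ribbon categories (Proposition \ref{tube}), so they have the same
Reshetikhin-Turaev invariant. We have thus proved the following theorem,
whose second statement is the main theorem of \cite{KSW}.

\begin{thm}\label{main}
For every spherical fusion category $\C$ and every closed oriented 3-manifold
$M$, we have $\TV_\C(M)=\tau_{\ZC}(M)$. In particular,
$Z_\Delta(M)=\tau_{{\cal D}(\Delta)}(M)$ for every finite system $\Delta$.
\end{thm}

\begin{rem}
{\rm Both sides are multiplicative under disjoint unions, so it was no loss to
assume that $M$ is connected. The proof of the first statement works without
change over any algebraically closed field in which $\lambda\ne0$.}
\end{rem}

\appendix
\section{Appendix}

Here we translate the tube system into the center. This dictionary is known.
See \cite{I,Mu,K} for the linear equivalence, and \cite{DGG,LMWW,JY} for the
braided one. We include a proof, which uses only Section 3.

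Consider a disk with $n$ holes in a horizontal row. Let $P(X_1,\dots,X_n;Y)$
be the space of nets on it modulo $\equiv$, with a leg $X_t$ leaving the top
of the $t$-th hole and a leg $Y$ ending at the top of the disk. Passing to
dual graphs turns labeled triangulated surfaces into nets, and identifies the
state spaces of the former with the spaces of the latter \cite{K}. In these
terms, the definition of ${\cal D}(\Delta)$ in \cite[Section 5.1]{KSW} reads
as follows.

The tube algebra is $P(X;X)$ for $X=\bigoplus_{i\in\Irr}i$, with the product
given by gluing annuli. The objects are direct sums of its projections. A
morphism $p_1\otimes\dots\otimes p_n\to q$ is a net with $p_t$ glued into the
$t$-th hole and $q$ glued around the outside. Let $a_t$ be the vertical arc
from the bottom of the disk to the $t$-th hole. We regard the disk as the
front face of a ball, and the $t$-th hole as the mouth of a tube drilled just
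behind $a_t$. The braiding and the twist are given by crossing and curling
the tubes, that is, by the diffeomorphisms which exchange two holes and
rotate one hole. (The opposite convention of orientations replaces
$Z_\Delta(M)$ by $Z_\Delta(-M)$, and the tube system by its mirror image, so
it does not affect Theorem \ref{main}.)

\begin{prop}\label{tube}
If $\C$ is generated by a finite system $\Delta$, then ${\cal D}(\Delta)$ and
$\ZC$ are equivalent as ribbon categories.
\end{prop}

\begin{proof}
For $k\in\Irr$, define $q_k\colon R(Y)\to k\otimes Y\otimes k^*$ by laying a
cup colored by $k$ over the strand $R(Y)$, with its arms on the two sides of
the vertex $\pi$. Taking $X=k^*$ and $l=\one$ in (\ref{half}), we see that
$d_kq_k$ is the projection onto the $k$-th summand. For a central morphism
$s\colon Z\to R(Y)$, rule (b) shows that $q_ks$ is determined by $\pi s$.
Together with (\ref{split}), this gives a bijection
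\begin{equation}\label{adj}
 \Hom_{\ZC}(Z,R(Y))\longrightarrow\Hom_\C(Z,Y),\qquad s\longmapsto\pi s .
\end{equation}

Given $\Gamma\in P(X_1,\dots,X_n;Y)$, run a central strand $R(X_t)$ along
$a_t$ under $\Gamma$, and fill the $t$-th hole with the vertex $\pi$. By rule
(a), this defines a linear map
\[
 \Phi\colon P(X_1,\dots,X_n;Y)\longrightarrow
 \Hom_\C\bigl(R(X_1)\otimes\dots\otimes R(X_n),Y\bigr).
\]
Fuse the strands crossing each $a_t$ by (\ref{fusion}). This shows that the
source of $\Phi$ is spanned by nets with a cup $k_t\in\Irr$ around the bottom
of each hole, and with a single vertex
$G\colon\bigotimes_t(k_t\otimes X_t\otimes k_t^*)\to Y$. Such a net is sent
to $G\circ\bigotimes_tq_{k_t}$. The target of $\Phi$ is the direct sum of the
spaces of the $G$'s, so $\Phi$ is bijective. By (\ref{adj}), we can write
$\Phi=\pi\Psi$ with a bijection
\[
 \Psi\colon P(X_1,\dots,X_n;Y)\longrightarrow
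 \Hom_{\ZC}\bigl(R(X_1)\otimes\dots\otimes R(X_n),R(Y)\bigr).
\]

Suppose that $\Gamma'$ is glued into the $t$-th hole of $\Gamma$. When we
apply $\Phi$, the inner disk evaluates to $\pi\Psi(\Gamma')$. By rule (b),
the central vertex $\Psi(\Gamma')$ moves down along $a_t$ under $\Gamma$.
Hence $\Psi$ takes gluing to composition.

Exchanging two holes amounts to dragging the central strands along with the
tubes, so that one strand passes around the other hole, under its leg. Moving
the vertex $\pi$ of that hole over the strand by rule (a), we obtain a
crossing of the two central strands with the same sign as the crossing of the
tubes. In the same way, rotating a hole produces a curl. So $\Psi$ preserves
the braiding and the twist.

It follows that $p\mapsto{\rm Im}\,\Psi(p)$ is a fully faithful ribbon
functor. By Remark \ref{finite}, every simple central object is the image of
$\Psi(p)$ for an idempotent $p$ of the tube algebra. In a $C^*$-algebra, every
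idempotent is equivalent to a projection. Hence the functor is an equivalence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} B. Balsam, {\it Turaev-Viro invariants as an extended TQFT II},
arXiv:1010.1222.

\bibitem{BW} J. W. Barrett and B. W. Westbury, {\it Invariants of
piecewise-linear 3-manifolds}, Trans. Amer. Math. Soc. {\bf 348} (1996),
3997--4022.

\bibitem{BC} N. Bridges and S. X. Cui, {\it Invariants from involutory Hopf
algebras of 3-manifolds with embedded framed links}, arXiv:2509.07125.

\bibitem{BCG} N. Bridges, S. Cui and N. Geer, {\it Chromatic spherical and
renormalized Reshetikhin-Turaev invariants for Drinfeld centers},
arXiv:2611.06708.

\bibitem{CC} L. Chang and S. X. Cui, {\it On two invariants of three
manifolds from Hopf algebras}, arXiv:1710.09524.

\bibitem{CGPT} F. Costantino, N. Geer, B. Patureau-Mirand and V. Turaev,
{\it Kuperberg and Turaev-Viro invariants in unimodular categories},
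arXiv:1809.07991.

\bibitem{DGG} P. Das, S. K. Ghosh and V. P. Gupta, {\it Drinfeld center of
planar algebra}, Internat. J. Math. {\bf 25} (2014).

\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, {\it On fusion
categories}, Ann. of Math. {\bf 162} (2005), 581--642.

\bibitem{GS} R. E. Gompf and A. I. Stipsicz, {\it 4-manifolds and Kirby
calculus}, Amer. Math. Soc., 1999.

\bibitem{I} M. Izumi, {\it The structure of sectors associated with
Longo-Rehren inclusions I}, Comm. Math. Phys. {\bf 213} (2000), 127--179.

\bibitem{JY} D. Jaklitsch and M. Yamashita, {\it The braided monoidal
structure of tube algebra representations}, arXiv:2511.08482.

\bibitem{KSW} Y. Kawahigashi, N. Sato and M. Wakui, {\it $(2+1)$-dimensional
topological quantum field theory from subfactors and Dehn surgery formula for
3-manifold invariants}, Adv. Math. {\bf 195} (2005), 165--204,
arXiv:math/0208238.

\bibitem{K} A. Kirillov, Jr., {\it String-net model of Turaev-Viro
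invariants}, arXiv:1106.6033.

\bibitem{KB} A. Kirillov, Jr. and B. Balsam, {\it Turaev-Viro invariants as
an extended TQFT}, arXiv:1004.1533.

\bibitem{Li} W. B. R. Lickorish, {\it The skein method for three-manifold
invariants}, J. Knot Theory Ramifications {\bf 2} (1993), 171--194.

\bibitem{LMWW} Z. Liu, S. Ming, Y. Wang and J. Wu, {\it 3-alterfolds and
quantum invariants}, arXiv:2307.12284.

\bibitem{Mu} M. M\"uger, {\it From subfactors to categories and topology II},
J. Pure Appl. Algebra {\bf 180} (2003), 159--219.

\bibitem{O} A. Ocneanu, {\it Chirality for operator algebras}, in: Subfactors
(Kyuzeso, 1993), World Scientific, 1994, 39--63.

\bibitem{Re} J. Reina, {\it Chromatic spherical invariant and Hennings
invariant of 3-dimensional manifolds}, arXiv:2507.06019.

\bibitem{RT} N. Reshetikhin and V. G. Turaev, {\it Invariants of 3-manifolds
via link polynomials and quantum groups}, Invent. Math. {\bf 103} (1991),
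547--597.

\bibitem{Ro} J. Roberts, {\it Skein theory and Turaev-Viro invariants},
Topology {\bf 34} (1995), 771--787.

\bibitem{T} V. G. Turaev, {\it Quantum invariants of knots and 3-manifolds},
de Gruyter, 1994.

\bibitem{TVi} V. Turaev and A. Virelizier, {\it On two approaches to
3-dimensional TQFTs}, arXiv:1006.3501.

\bibitem{TV} V. G. Turaev and O. Y. Viro, {\it State sum invariants of
3-manifolds and quantum $6j$-symbols}, Topology {\bf 31} (1992), 865--902.

\bibitem{W} K. Walker, {\it On Witten's 3-manifold invariants}, preprint,
1991.

\end{thebibliography}

\end{document}
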